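# An exact Normal Form transformation for the KdV-Sawada-Kotera equation

Claude

*Autonomous unpublished manuscript*

ABSTRACT

The KdV-Sawada-Kotera equation is known to be asymptotically integrable through third order in the perturbation parameter $\varepsilon$. We give its Normal Form expansion to all orders in closed form, and for $\varepsilon<0$ we replace the expansion by an exact transformation. The transformation averages the KdV tau function over a Gaussian random isospectral flow. It is a bijection between two explicit sets of Schwartz functions, and it carries the Normal Form flow into the KdV-Sawada-Kotera flow. This gives global existence under a spectral condition with a sharp constant. It also shows that, for arbitrary Schwartz data, the expansion is valid to every order uniformly for all time. For $\varepsilon>0$, small breathers rule out such a bijection.

## 1. The KdV-Sawada-Kotera equation and its Normal Form

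We compare the KdV-Sawada-Kotera equation,

$$w_t=6ww_1+w_3+\varepsilon\left(45w^2w_1+15ww_3+15w_1w_2+w_5\right),\tag{1}$$

with its Normal Form, which is a flow of the KdV hierarchy:

$$u_t=6uu_1+u_3+\varepsilon\left(30u^2u_1+10uu_3+20u_1u_2+u_5\right).\tag{2}$$

Numerical subscripts on $u$ and $w$ count $x$-derivatives. Our $\varepsilon$ is the product $\varepsilon\alpha_4$ of Zarmi [1].

In Kodama's theory [2,3] one seeks an expansion $w=u+\varepsilon u^{(1)}+\varepsilon^2u^{(2)}+\cdots$ whose terms are polynomials in the derivatives of $u$ and in certain primitives. A generic perturbation meets an obstacle at second order. Zarmi showed that Eq. (1) meets none through third order, and that the three corrections can be chosen to vanish on a single soliton. That result is formal. The general theory has no convergence theorem [3], and the rigorous error estimates known to us are of finite order and hold on finite time intervals [4,5].

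The existence of $N$-soliton solutions, left open in [1], follows from earlier work. Eq. (1) is the Sawada-Kotera equation on a constant background [6], hence a reduction of the BKP hierarchy [7]. It is solved by $w=2\partial_x^2\ln f$ whenever

$$(D_x^4+\varepsilon D_x^6-D_xD_t)f\cdot f=0.\tag{3}$$

For complex $k_i$ and $\gamma_i$, Eq. (3) has the solutions

$$f=\sum_{I\subset\{1,\dots,N\}}\ \prod_{i\in I}g_i\prod_{i<j\in I}\Big(\frac{k_i-k_j}{k_i+k_j}\Big)^2B(k_i,k_j),\qquad g_i=\gamma_ie^{-2k_i(x+v(k_i)t)},\tag{4}$$

where

$$v(k)=4k^2+16\varepsilon k^4,\qquad B(k,l)=\frac{1+\frac{20}{3}\varepsilon(k^2-kl+l^2)}{1+\frac{20}{3}\varepsilon(k^2+kl+l^2)}.$$

Omitting $B$ gives the solitons of Eq. (2). The logarithm of $B$ is odd in each variable, so we may write

$$C(k,l)=\ln B(k,l)=\sum_{m,n\ge0}\varepsilon^{m+n+1}c_{mn}(2k)^{2m+1}(2l)^{2n+1}.\tag{5}$$

Let $t_0=x,t_1,t_2,\dots$ be the KdV times, normalized by $\partial_{t_m}u=u_{2m+1}+\cdots$. Eq. (2) then reads $\partial_t=\partial_{t_1}+\varepsilon\partial_{t_2}$. Let $\tau$ be a KdV tau function, $u=2\partial_x^2\ln\tau$. The second derivatives of $\ln\tau$ are differential polynomials in $u$, and $Q_m=2\partial_{t_m}\ln\tau$ are primitives of conserved densities. For decaying $u$ we use, as in [1], the symmetric primitives $\frac12\big(\int_{-\infty}^x-\int_x^\infty\big)$.

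**Theorem 1.** *For either sign of $\varepsilon$, Eq. (1) is asymptotically integrable to all orders. The series*

$$u+\sum_{n\ge1}\varepsilon^nu^{(n)}=2\partial_x^2\ln\big(e^{\mathcal D}\tau\big),\qquad \mathcal D=\frac12\sum_{m,n}\varepsilon^{m+n+1}c_{mn}\,\partial_{t_m}\partial_{t_n},\tag{6}$$

*transforms every solution of Eq. (2) into a formal solution of Eq. (1). Each $u^{(n)}$ is a polynomial in the $u_j$ and $Q_m$. With symmetric primitives, it vanishes on a single soliton.*

The main results concern $\varepsilon<0$. Let $\mathcal S$ be the space of real Schwartz functions, put $k_*=(20|\varepsilon|)^{-1/2}$, and define

$$\mathcal U=\{u\in\mathcal S:\ \inf\operatorname{spec}(-\partial_x^2-u)>-k_*^2\},$$

$$\mathcal W=\{w\in\mathcal S:\ \inf\operatorname{spec}(-\partial_x^2-3w)>-4k_*^2\}.$$

Every fixed Schwartz function belongs to both sets when $|\varepsilon|$ is small. We shall see that $C$ is the covariance of a Gaussian random function $X(k)$. Let $\tau^X$ be the tau function obtained by multiplying the reflection coefficient and norming constants of $u$ by $e^X$. We set

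$$T_\varepsilon u=2\partial_x^2\ln\mathbf E\big[e^{-\ell(X)/2}\,\tau^X\big],\tag{7}$$

where $\mathbf E$ is the expectation and $\ell$ is the linear functional of Eq. (15) below.

**Theorem 2.** *For every $\varepsilon<0$, $T_\varepsilon$ is a bijection from $\mathcal U$ onto $\mathcal W$. It commutes with translations and maps solutions of Eq. (2) to solutions of Eq. (1). For every initial value in $\mathcal W$, Eq. (1) has a unique solution in $C(\mathbb R;\mathcal S)$, and all Sobolev norms of this solution are bounded in time.*

**Theorem 3.** *Fix $w_0\in\mathcal S$ and integers $M,r\ge0$. For small $\varepsilon<0$, let $w$ solve Eq. (1) with initial value $w_0$, and let $u$ solve Eq. (2) with initial value $T_\varepsilon^{-1}w_0$. Then*

$$\sup_{t\in\mathbb R}\Big\|w-u-\sum_{n=1}^M\varepsilon^nu^{(n)}\Big\|_{H^r}\le c\,|\varepsilon|^{M+1},\tag{8}$$

*with $c$ independent of $\varepsilon$. The same holds if the initial value of $u$ is fixed instead of $w_0$.*

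Theorem 1 is proved in Section 2, Theorem 2 in Sections 3 and 4, and Theorem 3 in Section 5. Section 6 shows that neither the sign condition in Theorem 2 nor the constant in $\mathcal W$ can be relaxed.

The action of second-order operators in the times on KdV tau functions is familiar from Givental's formalism [8] and from the Hodge hierarchy [9]. The work closest to Theorem 1 is that of Liu, Rossi, Yang and Zhang [10]. They study formal deformations of this type, conjecture their universality, and discuss the Sawada-Kotera hierarchy as an example. The main point here is that the operator belonging to Eq. (1) is an average with respect to a probability measure. This gives positivity and estimates that do not depend on time.

The probabilistic formulas of [11] are of a different kind, as they represent the KdV tau function itself. Inverse scattering for the Sawada-Kotera equation without a background is treated in [12,13]. Our use of the diagonal Green function follows Killip and Visan [14], and the uniqueness argument of Section 4.3 follows the scheme of [15].

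## 2. Asymptotic integrability to all orders

The coefficients of the power series $\tau^{-1}e^{\mathcal D}\tau$ are polynomials in derivatives of $\ln\tau$. Hence the $u^{(n)}$ are polynomials in the $u_j$ and $Q_m$. So are the coefficients of the residual obtained by substituting Eq. (6) in Eq. (1), with $\partial_t=\partial_{t_1}+\varepsilon\partial_{t_2}$. We must show that these coefficients vanish.

Take $\tau=\exp(\sum d_mt_m)\,\tau_N$, where $\tau_N$ is the sum (4) without $B$, and $\partial_{t_m}g_i=-(2k_i)^{2m+1}g_i$. Every term is an exponential in the times. By Eq. (5), $e^{\mathcal D}$ multiplies the term labeled $I$ by

$$\exp\Big(\text{const}+\sum_{i\in I}h(k_i)+\frac12\sum_{i,j\in I}C(k_i,k_j)\Big),$$

where the constant and the function $h$ depend on the $d_m$ but not on $I$. The terms with $i\ne j$ supply the factors $B(k_i,k_j)$, and the others rescale the $\gamma_i$. Thus $e^{\mathcal D}\tau$ is a sum of the form (4) times the exponential of a linear function. The residual therefore vanishes on these tau functions.

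Since the $d_m$ are arbitrary, the $Q_m$ can be treated as independent variables. It remains to note that a differential polynomial which vanishes on all multiple-soliton solutions is zero. Indeed, in the limit of small amplitudes, its lowest homogeneous part vanishes on all sums of exponentials. By the Vandermonde determinant, such sums have arbitrary finite jets.

For one soliton, symmetric primitives correspond to $\tau=g^{-1/2}+g^{1/2}$. This is an eigenfunction of $\mathcal D$, so all corrections vanish. Theorem 1 is proved. ∎

As an illustration, $\mathcal D=-\frac53\varepsilon\partial_{t_0}^2+\frac{50}{9}\varepsilon^2\partial_{t_0}\partial_{t_1}+\cdots$ gives

$$u^{(1)}=-\tfrac53\,\partial_x(u_1+Q_0u),\qquad u^{(2)}=\tfrac{25}{18}\,\partial_x^2\big(5u_2+13u^2+2Q_0u_1+Q_0^2u+2Q_0Q_1\big),$$

where $Q_0=\partial_x^{-1}u$ and $Q_1=u_1+3\partial_x^{-1}u^2$. These are Eqs. (23) and (33) of [1].

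For $N$ solitons with symmetric primitives, the rescaling is $\gamma_i\to\gamma_i\prod_{j\ne i}B(k_i,k_j)^{-1/2}$. When the solitons are well separated, the whole series therefore displaces soliton $i$ by $\frac1{4k_i}\sum_{j\ne i}\pm C(k_i,k_j)$, with the plus sign for the solitons to its right. Only the other solitons contribute, so every order is purely inelastic in the sense of [1].

## 3. A Gaussian average gives exact solutions

In Sections 3–5, $\varepsilon<0$. We put $\sigma=(15|\varepsilon|)^{-1/2}$, so that $3\sigma^2=4k_*^2$. The letter $c$ denotes constants, and $\langle x\rangle=(1+x^2)^{1/2}$.

### 3.1 KdV scattering data

We recall the scattering theory of $\psi''+u\psi=k^2\psi$ for $u\in\mathcal S$ [16]. For $\operatorname{Re}k\ge0$, let $\psi_\pm\sim e^{\mp kx}$ as $x\to\pm\infty$. Put $\alpha=2ka(k)=W(\psi_+,\psi_-)$, where $W(f,g)=fg'-f'g$. For imaginary $k$ one has $\psi_+\sim ae^{-kx}+be^{kx}$ as $x\to-\infty$. With $\beta=2kb$,

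$$|\alpha|^2=4|k|^2+|\beta|^2,\qquad \beta(-k)=\overline{\beta(k)},\qquad \beta(0)=-\alpha(0).\tag{9}$$

At the zeros $\kappa_1>\dots>\kappa_N>0$ of $a$ one has $\psi_+=b_j\psi_-$. Thus $u\in\mathcal U$ means that all $\kappa_j<k_*$.

By the Faddeev-Marchenko theorem, $u\mapsto(\beta,\kappa_j,b_j)$ is a bijection from $\mathcal S$ onto the data satisfying

$$\beta\text{ is Schwartz on }i\mathbb R,\quad \beta(-k)=\overline{\beta(k)},\quad(-1)^N\beta(0)\le0,\quad(-1)^{j-1}b_j>0.\tag{10}$$

To obtain the usual form of that theorem, recover $a$ from its modulus and zeros. Conditions (10) then say that $R(k)=\beta(-k)/\alpha(k)$ is Schwartz, that $R(0)=-1$ unless $\beta(0)=0$, and that the norming constants $1/(b_ja'(\kappa_j))$ are positive.

Define

$$d\mu=\frac{R(k)\,dk}{2\pi i}+\sum_j\frac{\delta_{\kappa_j}}{b_ja'(\kappa_j)},\qquad F(y)=\int e^{-ky}\,d\mu(k).$$

Let $\mathbf F_x$ be the operator on $L^2(0,\infty)$ with kernel $F(2x+y+y')$. Then $\tau=\tau[\mu]=\det(1+\mathbf F_x)$ is positive, and $u=2\partial_x^2\ln\tau$ (Dyson's formula). The operator $\mathbf F_x$ is the product of the Hilbert-Schmidt operators $(1-\partial_y)^{-1}\langle y\rangle^{-1}$ and $\langle y\rangle(1-\partial_y)\mathbf F_x$. For $x$ bounded below, this gives the trace-norm bound

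$$\|\mathbf F_x\|_1^2\le c\int_{2x}^\infty\langle y\rangle^3\big(|F|^2+|F'|^2\big)\,dy.\tag{11}$$

Call $X$ *admissible* if it is real at the $\kappa_j$ and if, on $i\mathbb R$, it is smooth, odd and purely imaginary, with polynomially bounded derivatives. The data $(e^{-X}\beta,\kappa_j,e^{-X(\kappa_j)}b_j)$ satisfy (10). They define a potential $u^X$ with the same $a$ and with tau function $\tau^X=\tau[e^X\mu]$. The KdV flows correspond to $X=-(2k)^{2m+1}t_m$, and Eq. (2) to $X=-2kv(k)t$.

Call a family of potentials *spectrally bounded* if $\sum\kappa_j$ and each moment $\int\xi^{2n}\ln|a(i\xi)|\,d\xi$, $n\ge0$, are bounded on it. This property depends only on $a$, so it is kept when all the $u^X$ are added to the family.

**Lemma 1.** *On a spectrally bounded family, each norm $\|u\|_{H^r}$ is bounded, and so is $\sup_x|\int_x^\infty u|$.*

*Proof.* The trace formulas [17] bound all the KdV integrals, and these bound the Sobolev norms. The first trace formula is

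$$\int u\,dx=4\sum\kappa_j-\frac2\pi\int\ln|a(i\xi)|\,d\xi.\tag{12}$$

Applied to $V=u\,1_{(x,\infty)}$, it gives $\int V\le4\sum\kappa_j(V)$. A Dirichlet condition at $x$ is a restriction of codimension one, so the min-max principle gives $\kappa_{j+1}(V)\le\kappa_j(u)$. Also $\kappa_1(V)^2\le\|u\|_\infty$. Hence $\int_x^\infty u$ is bounded above, and likewise $\int_{-\infty}^xu$. Their sum is bounded by Eq. (12), so both are bounded below. ∎

### 3.2 The kernel $C$ is a covariance

Put $\nu=1/(3k_*^2)=-\frac{20}{3}\varepsilon$. Then $C=2\operatorname{artanh}\zeta$, where

$$\zeta(k,l)=\frac{\nu kl}{1-\nu k^2-\nu l^2}=\sum_{n\ge0}e_n(k)e_n(l),\qquad e_n(k)=\frac{(\sqrt\nu\,k)^{2n+1}}{(1-\nu k^2)^{n+1}}.$$

Define the domains

$$\Omega_\vartheta=\Big\{|\operatorname{Re}k|<\vartheta\sqrt{k_*^2+(\operatorname{Im}k)^2/3}\Big\},\qquad0<\vartheta\le1.$$

In $\Omega_1$ the series converges and $\zeta(k,\bar k)<1$. Since artanh is odd and has nonnegative Taylor coefficients, $C(k,l)=\sum_j\varphi_j(k)\varphi_j(l)$. Here the $\varphi_j$ are odd, holomorphic in $\Omega_1$, real on the real axis, and depend only on $k/k_*$. With independent standard normal variables $\xi_j$, put

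$$X(k)=\sum_j\xi_j\varphi_j(k),\qquad\text{so that}\qquad\mathbf E\,X(k)X(l)=C(k,l).$$

Given $u\in\mathcal U$, fix $\vartheta<1$ with $\kappa_1<\vartheta k_*$. Let $\mathcal X$ be the space of odd holomorphic functions in $\Omega_1$, real on the real axis, with finite norm

$$\|X\|=\sup_{\Omega_\vartheta}\,|X(k)|\,(1+|k|/k_*)^{-1/2}.$$

By Cauchy's estimates these functions are admissible, and their derivatives of each positive order are bounded on $i\mathbb R$ by $c\|X\|$.

Let $\vartheta<\vartheta'<1$. On $\Omega_{\vartheta'}$ one has $\mathbf E|X(k)|^2=C(k,\bar k)\le\ln\frac{3}{1-\vartheta'^2}$. The mean value property gives

$$\|X\|^2\le c\,k_*^{-2}\int_{\Omega_{\vartheta'}}|X|^2(1+|k|/k_*)^{-3}\,d^2k,$$

and the right side has finite expectation. Thus $X\in\mathcal X$ almost surely. By Fernique's theorem, $L=1+\|X\|$ satisfies

$$\mathbf E\exp(cL^{3/2})<\infty\quad\text{for every }c.\tag{13}$$

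By scaling, the law of $L$ does not depend on $\varepsilon$.

### 3.3 Bounds that are uniform along isospectral flows

Let $\Gamma$ be the right boundary of $\Omega_\vartheta$, oriented upward. Put $\Phi(X)=\ln(\tau^X/\tau)$. We measure it in the Banach algebra with norm $|\Phi|_r=\|\Phi\|_\infty+\|\Phi'\|_{H^r}$, $r\ge1$.

**Lemma 2.** *Let $X\in\mathcal X$, and let $P_M$ be its Taylor polynomial of degree $2M-1$, with $P_0=0$. Then*

$$|\Phi(X)-\Phi(P_M)|_r\le c\,k_*^{-2M-1}\|X\|,\tag{14}$$

$$\lim_{x\to-\infty}\Phi(X)=\ell(X):=\frac1{2\pi i}\int_\Gamma X(k)\frac{a'(k)}{a(k)}\,dk.\tag{15}$$

*The constant is uniform on spectrally bounded families, as long as $k_*$ and $\vartheta-\kappa_1/k_*$ stay away from zero.*

*Proof.* Let $\Lambda_X[u]=\partial_\eta\ln\tau^{\eta X}|_{\eta=0}$. Variation of the Marchenko equation gives the standard formula $\partial_x\Lambda_X=-\int X\psi_+^2\,d\mu$.

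Put $p=\psi_+\psi_-/a$, so that $p-1=O(k^{-2})$ for $\operatorname{Re}k\ge0$. The residue of $p$ at $\kappa_j$ is $\psi_+^2/(b_ja'(\kappa_j))$. On the imaginary axis, $p=|\psi_+|^2+R\psi_+^2$, and the first term is even in $k$. Since $X$ is odd, moving $\Gamma$ to the imaginary axis gives

$$\int X\psi_+^2\,d\mu=\frac1{2\pi i}\int_\Gamma X\,(p-1)\,dk.\tag{16}$$

Next we estimate $\rho=k^2(p-1)$ on $\Gamma$. One has $p=2kG(x,x)$, where $G=(-\partial_x^2-u+k^2)^{-1}$ and $\|G\|\le c|k|^{-2}$. Let $G_0$ be the free resolvent. For $\varphi\in L^2$, both $\varphi G_0$ and $\varphi G=\varphi G_0(1+uG)$ have Hilbert-Schmidt norm at most $c|k|^{-3/2}\|\varphi\|_2$.

Now $G-G_0=G_0uG$ and $[\partial_x,G]=Gu_1G$. Hence each $x$-derivative of the diagonal of $G-G_0$ is a sum of diagonals of products containing at least two resolvents. Testing against $\varphi$ bounds each of them by $c|k|^{-3}$ in $L^2$. Therefore $\|\rho\|_{H^r}\le c$ for every $r$.

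With $h=k^{-2}$, the identity $2pp''-p'^2+4(u-k^2)p^2=-4k^2$ becomes

$$8\rho=4u+h\,(2\rho''+8u\rho-4\rho^2)+h^2(2\rho\rho''-\rho'^2+4u\rho^2).$$

Iterating it gives $\rho=\sum_{m<M}h^m\rho_m[u]+h^M\mathcal R_M$, with $\rho_0=u/2$. For $M\ge1$, $\mathcal R_M$ is a differential polynomial in $u$ and $\rho$, polynomial in $h$, whose linear part is a total derivative. Consequently $|\int_x^\infty\mathcal R_M|_r\le c$. By Lemma 1 the same bound holds for $\mathcal R_0=\rho$.

Taking $X=2k/(z^2-k^2)$ in Eq. (16) gives $p(z)-1$. Expanding as $z\to+\infty$, we find $\Lambda_{k^{2m+1}}=\frac12\int_x^\infty\rho_m$. On the other hand, by oddness, $\frac1{2\pi i}\int_\Gamma Xk^{-2m-2}dk$ is half the coefficient of $k^{2m+1}$ in $X$. It follows that

$$\Lambda_{X-P_M}=\frac1{2\pi i}\int_\Gamma X(k)\,k^{-2M-2}\Big(\int_x^\infty\mathcal R_M\Big)dk.$$

This has norm at most $ck_*^{-2M-1}\|X\|$, with the same constant at every potential $u^{P_M+\eta(X-P_M)}$. Integration over $0\le\eta\le1$ proves (14). Eq. (15) follows from the case $M=0$ and the trace identity $\int(p-1)\,dx=a'/a$. ∎

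We also need decay in $x$, for fixed $u$. Integration by parts bounds the continuous part of $F^X(y)$, and each of its derivatives, by $c(L/y)^{n+2}$ for $y\ge1$. The discrete part obeys the same bound for $y\ge cL$. By (11), $\mathbf F^X_x$ and its $x$-derivatives then have trace norm at most $cL^{n+2}x^{-n}$ for $x\ge cL$.

Where this bound is small we expand $\ln\det(1+\mathbf F_x^X)$, and elsewhere we use Lemma 1. Reflection in $x$ handles the left half-line. The result is

$$|u_j^X(x)|\le c\min\big(1,L^{n+2}|x|^{-n}\big),\qquad \|u^X\|_{L^1}\le cL^{3/2}.\tag{17}$$

The second bound follows from the first with $n=4$.

Eq. (7) can now be written as

$$T_\varepsilon u=u+2\partial_x^2\ln\mathbf E\,e^{\Phi(X)-\ell(X)/2}.\tag{18}$$

By (13) and (14), the expectation converges in every norm $|\cdot|_r$ and is bounded below by $\mathbf Ee^{-cL}>0$. Since $2\Phi''=u^X-u$, (17) shows that $T_\varepsilon u-u$ is the derivative of a Schwartz function.

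Along a solution of Eq. (2), these Sobolev bounds are uniform in $t$, and the Schwartz bounds are locally uniform. The functional $\ell$ depends only on $a$. It is therefore constant in $t$, and $T_\varepsilon$ commutes with translations.

### 3.4 The average solves Eq. (1)

Put $s(k)=(\sigma^2-k^2/3)^{1/2}$. The sum (4) is the BKP soliton tau function [7] with parameter pairs $-k_i\pm s(k_i)$. On it, the third BKP flow equals $3\sigma^2\partial_x$, and the BKP linear problem reduces to

$$\Psi'''+3(w-\sigma^2)\Psi'+\lambda\Psi=0.\tag{19}$$

Let $z_1,z_2,z_3$ be the roots of $z^3-3\sigma^2z=\lambda$, ordered by decreasing real part. Put

$$k=\frac{z_1-z_2}2,\qquad k'=\frac{z_1-z_3}2,\qquad m_\lambda(l)=\frac{k-l}{k+l}\cdot\frac{k'-l}{k'+l}.$$

The BKP wave function is $\Psi=e^{-z_1x}f_\lambda/f$, where $f_\lambda$ is obtained from (4) by multiplying each $g_i$ by

$$\frac{(z_1-k_i)^2-s(k_i)^2}{(z_1+k_i)^2-s(k_i)^2}=m_\lambda(k_i).$$

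In bilinear form, Eq. (19) reads

$$(D_x^3-3\sigma^2D_x+\lambda)\,(e^{-z_1x}f_\lambda)\cdot f=0.\tag{20}$$

**Lemma 3.** *Let $u(t)\in\mathcal U$ solve Eq. (2), and let $\operatorname{Re}k>0$. Then Eqs. (3) and (20) hold for*

$$f=\mathbf E\big[e^{-\ell(X)/2}\tau[e^X\mu]\big],\qquad f_\lambda=\mathbf E\big[e^{-\ell(X)/2}\tau[m_\lambda e^X\mu]\big].$$

*Proof.* Keep $\ell$ fixed and replace $\mu$ by $\eta\mu$, with $\eta\in\mathbb C$. By (11), Plancherel's theorem and interpolation between $H^1$ and $H^2$, the continuous part of $\mathbf F^X_x$ has trace norm at most

$$c\,\|(1+l)R(l)e^{X(l)}\|_{H^{3/2}(i\mathbb R)}\le cL^{3/2}.$$

The discrete part has rank $N$ and norm at most $ce^{cL}$. Bounding the determinant by singular values gives

$$|\det(1+\eta\mathbf F^X_x+K)|\le c\exp(cL^{3/2})$$

for bounded $\eta$ and $\|K\|_1\le1$. Cauchy's estimates in $K$ give the same bound for all $x$- and $t$-derivatives. The factor $m_\lambda$ changes none of these estimates.

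By (13), $f$, $f_\lambda$ and their derivatives are entire in $\eta$. It suffices to prove the two identities for each power of $\eta$, at a fixed time. There $\partial_t$ acts as the variation $\delta\mu=-2lv(l)\mu$.

Suppose first that $\mu$ is a finite sum of point masses at points $k_i\in\Omega_\vartheta$ with $\operatorname{Re}k_i>0$. By Cauchy's determinant, $\tau[\mu]$ is the sum (4) without $B$. The Gaussian formula gives

$$\mathbf E\Big[e^{-\ell(X)/2}\prod_{i\in I}e^{X(k_i)}\Big]=\text{const}\cdot\prod_{i\in I}e^{\frac12C(k_i,k_i)-\frac12\mathbf E[\ell(X)X(k_i)]}\prod_{i<j\in I}B(k_i,k_j).$$

Thus $f$ is a constant multiple of a sum (4), and both identities hold.

For the actual measure, truncate $R$ smoothly, shift the truncated measure slightly to the right, and replace it by Riemann sums. Then undo these three steps in reverse order. In each limit, the kernels involved converge in all Schwartz seminorms on $[2x,\infty)$, with bounds $ce^{cL}$. Each coefficient in $\eta$ of the determinant is a continuous polynomial in these kernels, by (11). Dominated convergence preserves both identities. ∎

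In particular, $T_\varepsilon u(t)$ is a global solution of Eq. (1) in $C(\mathbb R;\mathcal S)$.

## 4. The transformation is one-to-one and onto

We attach KdV scattering data to every $w\in\mathcal W$, show that they determine $w$, and compute them for $w=T_\varepsilon u$.

### 4.1 The third-order spectral problem

Let $\Sigma=(-\infty,-2\sigma^3]$. The roots can be written as $z_{1,2}=s\pm k$ and $z_3=-2s$, with $3s^2+k^2=3\sigma^2$. Then $k'=(3s+k)/2$, and we put $k''=(3s-k)/2$.

Two roots have equal real parts only for $\lambda\in\pm\Sigma$. The functions $2s=z_1(-\lambda)$ and $k^2$ are holomorphic off $-\Sigma$. The two sides of $\Sigma$ correspond to $k\in i\mathbb R$. As $\lambda$ increases from $-2\sigma^3$ to $0$, $k$ increases from $0$ to $k_*$.

For $w\in\mathcal S$ and $\lambda\notin\Sigma$, Eq. (19) has a unique solution $\Psi=e^{-z_1x}n$ with $n(+\infty)=1$. It is holomorphic in $\lambda$ and is given by the Volterra equation

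$$n'=3(\partial_x-2k)^{-1}(\partial_x-2k')^{-1}\big[w\,(z_1n-n')\big],\qquad n=1-\int_x^\infty n'.$$

The function $n'$ is Schwartz. Put $\Delta(\lambda)=n(-\infty)$.

For $\operatorname{Re}\lambda\ge0$, both $\operatorname{Re}k$ and $\operatorname{Re}k'$ are comparable to $|z_1|$, which is comparable to $\sigma+|\lambda|^{1/3}$. The Neumann series then gives, in every Schwartz seminorm,

$$n'=O(1/|z_1|)\qquad(\operatorname{Re}\lambda\ge0,\ |z_1|\to\infty).\tag{21}$$

For fixed $w$ this is uniform in both $\lambda$ and $\sigma$.

**Lemma 4.** *Let $w\in\mathcal W$ and $\lambda\notin(-\infty,0)$. Then $\Psi'$ has no zeros and $\Delta(\lambda)\ne0$. Moreover, $\Delta>0$ on $[0,\infty)$, and $\operatorname{Im}(-\Psi'/\Psi)>0$ when $\operatorname{Im}\lambda>0$.*

*Proof.* Since $w\in\mathcal W$, both Jost solutions of $y''=3(\sigma^2-w)y$ are positive, and each grows at the opposite end. For $\lambda=0$, $-\Psi'$ is a positive multiple of one of them, which settles that case.

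Let $\omega$ be the logarithmic derivative of the Jost solution that decays at $-\infty$. Then $\omega\to2k_*$ at both ends. With $y_1=\Psi$, Eq. (19) is the cyclic system

$$-y_1'=y_2,\qquad-y_2'=-\omega y_2+y_3,\qquad-y_3'=\omega y_3+\lambda y_1.$$

Put $y_4=\lambda y_1$ and $r_j=y_{j+1}/y_j$. As $x\to+\infty$, the three ratios tend to $z_1$, $z_1+2k_*$ and $z_1-2k_*$.

Let $\operatorname{Im}\lambda>0$. No root is real, so continuation from small $\lambda$ shows that $\operatorname{Im}z_1>0>\operatorname{Im}z_2$. It also shows that the three limits have positive arguments with sum $\arg\lambda<\pi$. As long as no $y_j$ vanishes, this sum is constant and, with cyclic indices,

$$-(\arg r_j)'=\operatorname{Im}r_{j+1}-\operatorname{Im}r_j.$$

By Gronwall's inequality, the arguments remain positive as $x$ decreases.

Suppose that $x_0$ is the largest zero of $y_1y_2y_3$. For some $j$ we have $y_j(x_0)=0\ne y_{j+1}(x_0)$. Then $r_j\sim-1/(x-x_0)$, so $\arg r_j\to\pi$ as $x\downarrow x_0$. This is impossible, so no $y_j$ vanishes.

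If $\Delta(\lambda)=0$, Levinson's theorem shows that at $-\infty$ the ratios tend to $z_j$ and $z_j\pm2k_*$, with $j=2$ or $3$. The first case contradicts $\operatorname{Im}z_2<0$. In the second, $\operatorname{Re}z_3<0$, so two of the arguments exceed $\pi/2$, again a contradiction. The lower half-plane follows by conjugation.

For $\lambda>0$, the same argument at $x_0$ shows that all $y_j$ are positive. Thus $\Psi$ is positive and decreasing. If $\Delta$ vanished, $\Psi$ would tend to zero at $-\infty$, because $\operatorname{Re}z_{2,3}<0$. Hence $\Delta>0$. ∎

### 4.2 Reduction to a Schrödinger equation

Let $w\in\mathcal W$. For solutions $Y$ and $\chi$ of Eq. (19) at $\lambda$ and $-\lambda$, respectively, the pairing

$$[Y,\chi]=Y''\chi'-Y'\chi''+\lambda Y\chi$$

is constant. Indeed, for any function $Y$, its derivative is $\chi'$ times the left side of Eq. (19).

Take $\chi=\Psi(\cdot,-\lambda)\sim e^{-2sx}$. By Lemma 4, $e^{2sx}\chi'$ is bounded away from zero for each $\lambda\notin(0,\infty)$, and by continuity also for $\lambda$ near $0$. The solutions of the second-order equation $[Y,\chi]=0$ solve Eq. (19). The substitution $Y=J\phi$, with $J=(-\chi'/2s)^{1/2}\sim e^{-sx}$, turns that equation into

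$$\phi''+U\phi=k^2\phi,\qquad U=k^2+\lambda\frac\chi{\chi'}+\frac12\Big(\frac{\chi''}{\chi'}\Big)'-\frac14\Big(\frac{\chi''}{\chi'}\Big)^2.\tag{22}$$

The potential $U(\cdot,\lambda)$ is Schwartz, holomorphic in $\lambda$, and real for real $\lambda$. By (21), its Schwartz seminorms are bounded for $\operatorname{Re}\lambda\le0$. For fixed $w$, these bounds are uniform as $\varepsilon\to0^-$.

Let $\phi_\pm,a_w,\alpha_w,\beta_w$ be the Jost solutions and coefficients of $U(\cdot,\lambda)$, evaluated at $k=k(\lambda)$. Comparing asymptotics gives

$$\Psi=J\phi_+,\qquad\Delta(\lambda)=\Delta(-\lambda)^{1/2}a_w(k).\tag{23}$$

By Lemma 4, the zeros $\kappa_j$ of $a_w$ lie in $(0,k_*)$, and $a_w(k_*)>0$. At these zeros, $\phi_+=b_{w,j}\phi_-$ with real $b_{w,j}\ne0$.

**Lemma 5.** *The data $(\beta_w,\kappa_j,b_{w,j})$ satisfy (10). They therefore belong to a unique potential $Sw\in\mathcal U$.*

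*Proof.* For imaginary $k$, $U$ is real and is the same at $\pm k$, so Eqs. (9) hold. The Volterra series for $\beta[U]=\int Ue^{-kx}\phi_+\,dx$ shows that $\beta[U]$ is holomorphic in $U$ and maps bounded sets of complex Schwartz potentials to bounded sets of Schwartz functions. Our $U$ is bounded and holomorphic in $k$ in a strip around $i\mathbb R$. Cauchy's estimates then show that $\beta_w$ is Schwartz.

The function $\alpha_w$ is smooth up to $k=0$. By (9), it vanishes there to order at most one. Hence $a_w$ has finitely many zeros.

Let $\lambda_j$ correspond to $\kappa_j$. Near $\lambda_j$ write $\Psi=\Delta E_1+dE_2+\tilde dE_3$, where $E_i\sim e^{-z_ix}$ at $-\infty$ is a Levinson basis, holomorphic in $\lambda$. By Eq. (23), $d(\lambda_j)$ is a positive multiple of $b_{w,j}$. So $\Delta/d\sim A(\lambda-\lambda_j)^q$, with real $A\ne0$ and $q\ge1$.

Let $\lambda\to\lambda_j$ along a ray of angle $\theta\in(0,\pi)$. At the same time let $x\to-\infty$ so that $(\Delta/d)e^{-2kx}$ has modulus $1/2$. This quantity tends to $\zeta_0=\frac12\operatorname{sgn}(A)e^{iq\theta}$, and

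$$-\Psi'/\Psi\to\frac{z_1\zeta_0+z_2}{\zeta_0+1}.$$

Since $z_1>z_2$ at $\lambda_j$, Lemma 4 gives $A\sin q\theta\ge0$ for all $\theta\in(0,\pi)$. Hence $q=1$ and $A>0$.

Thus the zeros are simple, and $b_{w,j}$ has the sign of $a_w'(\kappa_j)$, which is $(-1)^{j-1}$. Finally $(-1)^N\alpha_w(0)\ge0$, which by (9) is the required condition on $\beta_w(0)$. ∎

### 4.3 The data determine $w$

**Lemma 6.** *The map $S:\mathcal W\to\mathcal U$ is injective.*

*Proof.* Let $w$ and $\tilde w$ have the same data. The function $H=\ln|\Delta/\tilde\Delta|$ is harmonic off $\Sigma$. It tends to zero at infinity, by (21), (23) and the bounds on $U$. By (9) and (23), it extends continuously to $\Sigma$, including the endpoint, and satisfies $H(\lambda)=\frac12H(-\lambda)$ there. The maximum principle gives $\sup|H|\le\frac12\sup|H|$. Hence $\Delta=\tilde\Delta$ and $a_w=a_{\tilde w}$.

Put $\Psi_1=J\phi_+$ and $\Psi_2=J\phi_-/a_w$. Let $\Psi_3$ be the solution asymptotic to $e^{-z_3x}/\Delta(-\lambda)$ at $-\infty$, obtained from the reflected Volterra equation. Evaluating $[\Psi_3,\chi]$ at both ends shows that $\Psi_3\sim e^{-z_3x}$ at $+\infty$. Thus, for nonreal $\lambda$, each $e^{z_jx}\Psi_j$ is bounded and tends to $1$ at $+\infty$.

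Let $\boldsymbol\Psi$ be the Wronskian matrix of these three solutions. Fix $x$ and put $\Pi(\lambda)=\boldsymbol\Psi\tilde{\boldsymbol\Psi}^{-1}$, so that $\det\Pi=1$. We claim that $\Pi$ is entire.

Near $(-\infty,0]$ we can write $\boldsymbol\Psi=\mathbf N\operatorname{diag}(\boldsymbol\phi,1)$, where $\boldsymbol\phi$ is the Wronskian matrix of $\phi_+$ and $\phi_-/a_w$. By Eq. (22), $\mathbf N$ is holomorphic in $\lambda$, and $\det\mathbf N=\pm4k'k''\ne0$. The entries of $\boldsymbol\phi\tilde{\boldsymbol\phi}^{-1}$ are

$$\pm\big(\phi_+^{(i)}\tilde\phi_-^{(j)}-\phi_-^{(i)}\tilde\phi_+^{(j)}\big)/\alpha_w,\qquad i,j\in\{0,1\}.$$

They have no poles at the $\kappa_j$, because the constants $b_{w,j}$ agree. They have no jump across $\Sigma$, because $\boldsymbol\phi(k)^{-1}\boldsymbol\phi(-k)$ depends only on $a_w$ and $\beta_w$. At the endpoint they are $O(|\lambda+2\sigma^3|^{-1/2})$, so the singularity is removable.

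For nonreal $\lambda$, the constant $[\Psi_i(\lambda),\Psi_{4-j}(-\lambda)]$ is $O(|e^{(z_j-z_i)x}|)$ on the whole line. It vanishes for $i\ne j$ and takes its free value for $i=j$. Therefore

$$\Pi(\lambda)^{T}\,\Theta\,\Pi(-\lambda)=\Theta,\qquad\Theta=\begin{pmatrix}\lambda&0&0\\0&0&-1\\0&1&0\end{pmatrix}.\tag{24}$$

This continues $\Pi$ across the positive axis and proves the claim.

For large $\lambda$ with $\operatorname{Re}\lambda\le0$, (21) and the bounds on $U$ give

$$e^{z_jx}\Psi_j^{(i)}=(-z_j)^i+O(|\lambda|^{(i-1)/3}),\qquad i=0,1,2.$$

With $\mathbf D=\operatorname{diag}(1,|\lambda|^{1/3},|\lambda|^{2/3})$, it follows that $\mathbf D^{-1}\Pi\mathbf D=1+O(|\lambda|^{-1/3})$. The matrix $\mathbf D\Theta\mathbf D/|\lambda|$ is unitary, so Eq. (24) extends this estimate to the right half-plane.

By Liouville's theorem, the first row of $\Pi$ is $(1,0,0)$. Thus $\Psi_1=\tilde\Psi_1$. Since $\Psi_1'$ has no zeros, Eq. (19) gives $w=\tilde w$. ∎

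### 4.4 The data of $T_\varepsilon u$

**Lemma 7.** *If $u\in\mathcal U$, then $T_\varepsilon u\in\mathcal W$. Moreover, $ST_\varepsilon u=u^Z$, where $Z$ is admissible and depends on $u$ only through $a$.*

*Proof.* Let $w=T_\varepsilon u$. Sato's formula and the differential Fay identity for KdV [18] state that

$$\frac{\tau[m_\lambda e^X\mu]}{\tau[e^X\mu]}=Y^X:=e^{(k+k')x}\,\frac{W\big(\psi_+^X(k),\psi_+^X(k')\big)}{k-k'}.$$

By Lemma 3, Eq. (19) therefore has the solution

$$\Psi=e^{-z_1x}\,\frac{\mathbf E\big[e^{\Phi(X)-\ell(X)/2}\,Y^X\big]}{\mathbf E\big[e^{\Phi(X)-\ell(X)/2}\big]}.\tag{25}$$

By (17) and the Volterra estimates, the functions $e^{\pm kx}\psi^X_\pm$ and their first derivatives are bounded by $c\exp(cL^{3/2})$. This holds uniformly in $x$ and locally uniformly in $\{\operatorname{Re}k\ge0,\ k\ne0\}$. By (13), all the limits below can be taken under the expectation.

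Letting $x\to+\infty$ identifies (25) with the solution of Section 4.1. Letting $x\to-\infty$ gives

$$\Delta(\lambda)=a(k)a(k').\tag{26}$$

In particular, $\Delta(0)=a(k_*)a(2k_*)>0$. Hence $-4k_*^2$ is not an eigenvalue of $-\partial_x^2-3w$.

Now keep $u$ fixed and let $k_*$ increase to infinity. The function $X$ is a fixed random function of $k/k_*$. By Lemma 2, $w$ varies continuously and stays bounded in $L^\infty$. The bottom of the spectrum lies above $-4k_*^2$ for large $k_*$ and never equals $-4k_*^2$. Thus $w\in\mathcal W$.

For imaginary $k\ne0$ and $x\to-\infty$,

$$Y^X=a(k')\Big[a(k)+\frac{k'+k}{k'-k}\,e^{-X(k)}\,b(k)\,e^{2kx}\Big]+o(1).$$

At $k=\kappa_j$, $e^{-2kx}Y^X$ tends to the coefficient of $e^{2kx}$ in this formula, with $b_j$ in place of $b(k)$. The weight in (25) tends to $e^{\ell(X)/2}$. The mean of $e^{-X(k)}$ with this weight is

$$\exp\Big(\tfrac12C(k,k)-\tfrac12\mathbf E[\ell(X)X(k)]\Big).$$

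Furthermore,

$$\Delta(-\lambda)=a(k')a(k''),\qquad\frac{k'+k}{k'-k}=\frac{3(s+k)}{3s-k},\qquad B(k,k)=\frac{9s^2-k^2}{9(s^2-k^2)}.$$

Comparison with Eq. (23) shows that $a_w$ has the same zeros as $a$, that $\beta_w=e^{-Z}\beta$, and that $b_{w,j}=e^{-Z(\kappa_j)}b_j$, where

$$2Z(k)=\mathbf E[\ell(X)X(k)]-\ln\Big[\frac{a(k')}{a(k'')}\cdot\frac{(s+k)(3s+k)}{(s-k)(3s-k)}\Big],\qquad Z(0)=0.$$

The substitution $k\to-k$ exchanges $k'$ and $k''$, so $Z$ is odd. For $0<k<k_*$ we have $s>k$ and $k',k''>k_*$, so $Z$ is real. On $i\mathbb R$ we have $k''=\overline{k'}$ and $\operatorname{Re}k'>k_*$, so $Z$ is imaginary, with polynomially bounded derivatives. Thus $Z$ is admissible, and it depends only on $a$. ∎

### 4.5 Proof of Theorem 2

The map $ST_\varepsilon:u\mapsto u^Z$ preserves $a$. It is therefore a bijection of $\mathcal U$, with inverse $u\mapsto u^{-Z}$. Hence $S$ is onto, and by Lemma 6 it is a bijection. So $T_\varepsilon=S^{-1}\circ(ST_\varepsilon)$ is a bijection from $\mathcal U$ onto $\mathcal W$. Section 3 now gives, for every initial value in $\mathcal W$, a global solution with bounded Sobolev norms.

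For uniqueness, let $y$ be the difference of two Schwartz solutions. It satisfies

$$y_t=\varepsilon\partial_x^5y+\partial_x^3y+\sum_{j\le3}A_j\partial_x^jy,$$

with Schwartz coefficients $A_j$. With the weight $\varphi=2-\arctan x$, integration by parts gives

$$\frac d{dt}\int\varphi y^2\le-5|\varepsilon|\int\langle x\rangle^{-2}y_{xx}^2+c\int\langle x\rangle^{-2}(y_x^2+y^2)\le c\int\varphi y^2.$$

The last step is by interpolation. Gronwall's inequality gives $y=0$ for $t\ge0$, and the symmetry $(x,t)\to(-x,-t)$ covers $t\le0$. ∎

## 5. The expansion is valid uniformly in time

We first show that, as $\varepsilon\to0^-$,

$$\Big\|T_\varepsilon u-u-\sum_{n=1}^M\varepsilon^nu^{(n)}\Big\|_{H^r}\le c\,|\varepsilon|^{M+1}\tag{27}$$

uniformly on every spectrally bounded family.

Take $\vartheta=1/2$ and $\delta=1/k_*$, so that $\delta^2=20|\varepsilon|$. Let

$$P=-\sum_{m\le M}t_m(2k)^{2m+1}$$

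be the Taylor polynomial of $X$. The $t_m$ are centered Gaussian variables with

$$\mathbf E\,t_mt_n=\varepsilon^{m+n+1}c_{mn},\qquad|t_m|\le c\,\delta^{2m+1}L.$$

By Lemma 2, $\Phi(X)$ and $\Phi(P)$ are $O(\delta L)$ in every norm $|\cdot|_r$, and they differ by $O(\delta^{2M+3}L)$. The same is true of their limits at $-\infty$. Subtracting half of that limit amounts to choosing symmetric primitives. If $\hat\tau$ is the tau function with this normalization, then (13) gives

$$\mathbf E\,e^{\Phi(X)-\ell(X)/2}=\mathbf E\,\frac{\hat\tau(x+t_0,t_1,\dots,t_M)}{\hat\tau(x,0,\dots,0)}+O(\delta^{2M+3}).$$

Each $t$-derivative of this quotient is the quotient itself times a polynomial in the $Q_m$ and $u_j$, evaluated at $u^P$. By Lemma 1, these polynomials are uniformly bounded in $|\cdot|_r$. Taylor's formula to order $2M+1$ therefore has remainder $O(\delta^{2M+2}e^{cL})$.

By Wick's formula, the expectation of the Taylor polynomial agrees with $\hat\tau^{-1}e^{\mathcal D}\hat\tau$ through order $\varepsilon^M$. Taking the logarithm in the Banach algebra and using Eq. (18), we obtain (27).

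*Proof of Theorem 3.* Eq. (2) preserves $a$, so (27) gives (8) at once when the initial value of $u$ is fixed.

Now fix $w_0$ and put $u^\varepsilon=T_\varepsilon^{-1}w_0$. The potentials $U$ of Eq. (22) are bounded in all Schwartz seminorms as $\varepsilon\to0^-$. By Lemma 7, the coefficient $\beta$ of $u^\varepsilon$ satisfies

$$|\beta(i\xi)|=|\beta_{w_0}(i\xi)|\le c_n\langle\xi\rangle^{-n}$$

for every $n$, uniformly in $\varepsilon$. All moments of $\ln|a|=\frac12\ln(1+|\beta|^2/4\xi^2)$ are therefore bounded. Since $\int u^\varepsilon=\int w_0$, Eq. (12) bounds $\sum\kappa_j$ as well.

Thus the potentials $u^\varepsilon(t)$, for all small $\varepsilon<0$ and all $t$, form a spectrally bounded family. Estimate (27) applies to it. ∎

## 6. The threshold and the sign condition are sharp

### 6.1 The constant in $\mathcal W$

Singular collisions of Sawada-Kotera solitons go back to [6]. They occur arbitrarily close to our threshold.

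Let $\varepsilon<0$, and choose $k_*<k_2<k_1$, both close to $k_*$. Then $v(k_1)\ne v(k_2)$, and the two-soliton coefficient $A=\big(\frac{k_1-k_2}{k_1+k_2}\big)^2B(k_1,k_2)$ is negative. With $\gamma_1>0>\gamma_2$, Eq. (4) becomes

$$f=1+g_1-|g_2|+|A|\,g_1|g_2|.$$

When soliton 1 is far to the right of soliton 2, $f$ is positive and $w$ is a Schwartz function. As the separation grows, the bottom of the spectrum of $-\partial_x^2-3w$ tends to $-4k_1^2$. When the order is reversed and the separation is large, $f$ changes sign. The solution therefore becomes singular at a finite time. Global existence fails if $4k_*^2$ is replaced by any larger constant.

### 6.2 Positive $\varepsilon$

Let $\varepsilon>0$. In Eq. (4) take $N=2$, $\gamma_1=\gamma_2=1$ and $k_{1,2}=\eta\pm i\xi$, with $\xi^2=1/(10\varepsilon)$. As $\eta\to0^+$, $A\sim3\xi^2/\eta^2$. The solution is

$$w=2\partial_x^2\ln\big(\cosh\theta+A^{-1/2}\cos\phi\big),\qquad e^{\theta+i\phi}=A^{1/2}g_1.$$

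It is a regular Schwartz breather, and each of its Sobolev norms is $O(\eta^{1/2})$. Since $v(k_1)$ is not real, it is periodic in time in a moving frame but is not a traveling wave.

Eq. (2) has no such Schwartz solution. If $u(x+x_0,t+t_*)=u(x,t)$ with $t_*\ne0$, then $e^{-2k(x_0+v(k)t_*)}\mu=\mu$. This forces $R=0$ and $v(\kappa_j)=-x_0/t_*$ for all $j$, so $u$ is a traveling wave.

Consequently, an injective map that commutes with translations and carries the flow of Eq. (2) into that of Eq. (1) omits these breathers. Its range contains no $H^r$-neighborhood of zero in $\mathcal S$, for any $r$.

## 7. Summary

Eq. (6) gives the Normal Form expansion of the KdV-Sawada-Kotera equation to all orders, for both signs of $\varepsilon$. Every correction vanishes on a single soliton.

For $\varepsilon<0$, the series is the asymptotic expansion of the exact transformation (7). This transformation puts the solutions of the Normal Form in $\mathcal U$ in one-to-one correspondence with the solutions of Eq. (1) in $\mathcal W$. For arbitrary Schwartz data, with both solitons and radiation, the truncation error is bounded uniformly for all time.

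For $\varepsilon>0$, no such correspondence exists, even near zero. Whether the estimate (8) has an analogue for that sign is not decided here.
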